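\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{definition}[proposition]{Definition}
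\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{The moment problem for unramified extensions of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wood conjectured the average number of unramified $G$-extensions of a quadratic
field for every finite group $G$. She asked whether these averages are the
moments of a random profinite group, and whether they determine its
distribution. We answer both questions. Random braids followed by a reflection
give random groups with exactly the conjectured moments, including the
correction for the roots of unity in $\Q$. The moments do not determine the
distribution, and we give a necessary and sufficient condition on a finite group
for them to determine the statistics of that group and its quotients. We also
show that Wood's refinement of the conjecture is false over $\Q$, because her
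lifting invariant is identically trivial there, and we construct a replacement
that is also defined for wildly ramified fields.
\end{abstract}
\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} describe the odd part of the class
group of a random quadratic field, either by a probability measure or,
equivalently, by its moments. For the Galois group of the whole maximal
unramified extension, Wood \cite[Conjecture 1.1]{W19} conjectured all of the
moments, with no primes excluded. In \cite[Section 1.2]{W19} she asked for a
measure with these moments, and asked whether the moments determine a
distribution. In this paper we construct such measures and find exactly how much
of them the moments determine. We do not prove any new case of the conjecture
itself.

We first put the conjecture in a convenient form. Fix a sign, $+$ for real
quadratic fields and $-$ for imaginary ones. An \emph{object} is a profinite
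group $\Gamma$ with a surjection $\pi:\Gamma\ra S_2$ and an element $s$. In the
$+$ case $s=1$. In the $-$ case $s$ is an \emph{outer involution}, that is, an
element of order $2$ outside $\ker\pi$. Morphisms preserve $\pi$ and $s$. A
quadratic field $K$ gives the object $\Gamma_K=\Gal(K^{\un}/\Q)$, where $K^{\un}$
is its maximal extension unramified at all places and $s$ is a complex
conjugation. For a finite object $A$ we put $Z_A(\Gamma)=\#\Sur(\Gamma,A)$.

A finite object $A$ is \emph{admissible} if it is generated by its set $c$ of
outer involutions, and \emph{good} if moreover $c$ is a single conjugacy class.
Let
$$
m(A)=\begin{cases}
|H_2(A,c)[2]| & \text{if $A$ is good,}\\
\infty & \text{if $A$ is admissible but not good,}\\
0 & \text{otherwise,}
\end{cases}
$$
where $H_2(A,c)$ is the reduced Schur multiplier (see Section~\ref{S:U}). Wood's
conjecture is that $Z_A(\Gamma_K)$ has average $m(A)$ over the quadratic fields
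of the given sign, ordered by discriminant.

We call a probability measure $\mu$ on objects a \emph{solution} if
$\int Z_A\,d\mu=m(A)$ for every finite object $A$. (The underlying measurable
space is described in Section~\ref{S:space}.)

Our random groups are defined as follows. Let $n$ be even in the $+$ case and odd
in the $-$ case. The profinite braid group $\widehat B_n$ acts on $n$-tuples in
any profinite group. For $\beta\in\widehat B_n$, let
\begin{equation}\label{E:model}
\Gamma(\beta)=\big\langle x_1,\dots,x_n \ \big|\ x_i^2=1,\ \
\beta(x_n,\dots,x_1)=(x_1,\dots,x_n)\big\rangle
\end{equation}
as a profinite group, with the further relation $x_1\cdots x_n=1$ in the $+$
case. We let $\pi$ be non-trivial on every $x_i$, and we let $s=x_1\cdots x_n$.
Braids preserve the product of a tuple, so $s^2=1$.

\begin{theorem}\label{T:exist}
\begin{enumerate}
\item Let $\beta$ be Haar random in $\widehat B_n$. If $A$ is good and $n$ is
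sufficiently large in terms of $A$, then
$\E\,Z_A(\Gamma(\beta))=|H_2(A,c)[2]|$.
\item Let $a_1,a_2,\ldots\geq 0$ satisfy $\sum_r a_r=1$ and
$\sum_r a_r2^r=\infty$. There is a solution under which
$\Gamma^{\ab}\simeq(\Z/2\Z)^r$ with probability $a_r$. In particular, solutions
exist and are not unique.
\end{enumerate}
\end{theorem}

The motivation for the reversal in \eqref{E:model} is as follows. Over
$\F_q(t)$, the large $q$ moments are $|H_2(A,c)[q-1]|$ \cite[Theorem 1.2]{W19},
and formally putting $q=-1$ gives the prediction for $\Q$. So we replace
Frobenius by complex conjugation, which reverses the order of branch points
placed symmetrically on the imaginary axis.

One might hope that the failure of uniqueness comes only from genus theory, and
that the moments still determine the statistics of good groups. This is not so.
There is one solution after another under which the good group $\GL_2(\F_3)$
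occurs with smaller and smaller probability (Remark~\ref{R:GL}). The correct
condition is the following.

\begin{definition}
A finite object $A$ is \emph{acyclic} if it has an outer involution $y$ such that
$H^1(\langle y\rangle,X)$ is trivial for every chief factor $X$ of $A$ inside
$\ker\pi$.
\end{definition}

An admissible acyclic object is good. Every $A$ with $|\ker\pi|$ odd is acyclic.
So are $S_4$, $S_5$, the groups $S\wr S_2$ with $S$ non-abelian simple, and the
group of order $96$ studied in the appendix to \cite{W19}. We write
$\Gamma^{\ac}$ for the inverse limit of the acyclic quotients of $\Gamma$.

\begin{theorem}\label{T:unique}
\begin{enumerate}
\item Let $A$ be admissible. Then $A$ is acyclic if and only if, for every
quotient $B$ of $A$, the distribution of $Z_B$ is the same under all solutions.
\item There is a unique probability measure $\mu_{\ac}$ on objects with
$\Gamma=\Gamma^{\ac}$ such that $\int Z_A\,d\mu_{\ac}=m(A)$ for all acyclic $A$.
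If random objects $\Gamma_n$ satisfy $\E\,Z_A(\Gamma_n)\ra m(A)$ for all acyclic
$A$, then $\Gamma_n^{\ac}$ converges in distribution to $\mu_{\ac}$.
\end{enumerate}
\end{theorem}

Thus $\Gamma(\beta)^{\ac}$ converges in distribution to $\mu_{\ac}$ as
$n\ra\infty$, and Wood's conjecture implies that $\Gamma_K^{\ac}$ does too.

To account for the factor $|H_2(A,c)[2]|$, Wood defined a lifting invariant
$I(\phi,u)\in H_2(A,c)[2]$ of a tamely ramified $\phi\in\Sur(\Gamma_K,A)$,
depending on a root of unity $u$. Her refined conjecture
\cite[Conjecture 5.1]{W19} says that each value of this invariant occurs once on
average. She also asked for a definition covering wild ramification.

\begin{theorem}\label{T:inv}
Let $K/\Q$ be a tamely ramified quadratic field and let $A$ be good. Then
$I(\phi,u)=1$ for all $\phi\in\Sur(\Gamma_K,A)$ and all $u$. Hence
\cite[Conjecture 5.1]{W19} fails over $\Q$ whenever $H_2(A,c)[2]\neq1$, for
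example for $A=A_5\wr S_2$.
\end{theorem}

The proof produces a different invariant $\omega(\phi)\in H_2(A,c)[2]$, defined
for every quadratic field, and in Section~\ref{S:refine} we use it to restate the
refined conjecture. Theorem~\ref{T:inv} does not affect Wood's main conjecture or
her function field results.

\subsection{Previous work}
For quotients of $\Gal(K^{\un}/K)$ of odd order, the moment problem is well
understood. Measures were constructed by Boston, Bush, and Hajir \cite{BBH} for
pro-$p$ groups, and in general by Liu, Wood, and Zureick-Brown \cite{LWZB} and by
Liu and Willyard \cite{LW}. For uniqueness, see \cite{BW,S20,LW}. Sawin and Wood
\cite{SW22} developed a general theory of moments of random groups, and used it
in \cite{SW26} to treat roots of unity for quotients of order prime to the degree
of $K$. For quadratic fields, this still excludes all quotients of even order.

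Describing a Galois group as the coinvariants of a random automorphism goes back
to Friedman and Washington \cite{FW}, and Liu \cite{L22} gave a pro-$\ell$ model
of this kind for odd $\ell$. We compute moments by counting orbits, as Dunfield
and Thurston \cite{DT} did for $3$-manifolds. In proving uniqueness we follow
Sawin's strategy \cite{S20} of treating one chief factor at a time. The new point
is a bound for self-dual modules in characteristic $2$, where the moments grow
almost fast enough for uniqueness to fail.

\subsection{Outline of the paper}
Section~\ref{S:basic} contains definitions and background. In
Section~\ref{S:exist}, we compute the moments of the groups \eqref{E:model} and
prove Theorem~\ref{T:exist}. In Section~\ref{S:unique}, we prove
Theorem~\ref{T:unique}. In Section~\ref{S:lift}, we construct $\omega$ and prove
Theorem~\ref{T:inv}. Section~\ref{S:refine} gives the corrected conjecture.

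\subsection{Notation}
Homomorphisms and cocycles of profinite groups are continuous. We write $G_k$ for
the absolute Galois group of a field $k$, and $H_2(A)$ for $H_2(A,\Z)$. The $i$th
standard generator $b_i$ of the braid group $B_n$ acts on tuples by replacing
$(g_i,g_{i+1})$ with $(g_ig_{i+1}g_i^{-1},g_i)$. We write $P_n$ for the pure
braid group, and $\rho(g_1,\dots,g_n)=(g_n,\dots,g_1)$.

\section{Definitions and background}\label{S:basic}

\subsection{The space of objects}\label{S:space}
An admissible subgroup $G'\subset G\wr S_2$ in the sense of \cite{W19} is an
admissible object, and every admissible object arises this way with $G=\ker\pi$.
By \cite[Proposition 4.4]{W19}, the average of $Z_{G'}(\Gamma_K)$ is the quantity
called $\tilde E^{\pm}(G,G')$ there. This gives the form of the conjecture stated
above.

We only consider objects that are \emph{small}, meaning that they have finitely
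many open subgroups of each index. This includes $\Gamma(\beta)$, which is
finitely generated, and $\Gamma_K$, by Hermite's theorem. For $k\geq2$, let
$\Gamma^{(k)}$ be the quotient of $\Gamma$ by the intersection of the kernels of
all surjections onto objects of order at most $k$. Let $\X_k$ be the countable
set of isomorphism classes of finite objects of this form. The maps
$\Gamma\mapsto\Gamma^{(k)}$ identify the set $\X$ of isomorphism classes of small
objects with $\varprojlim\X_k$. A probability measure on $\X$ is a compatible
sequence of probability measures on the $\X_k$, and convergence of measures means
convergence on each $\X_k$.

Sorting pairs of surjections by their joint image gives
\begin{equation}\label{E:square}
Z_A^2=\sum_D Z_D,
\end{equation}
where $D$ runs over the subobjects of $A\times_{S_2}A$ that surject onto both
factors.

\begin{lemma}\label{L:compact}
Let $\mu_n$ be probability measures on $\X$ with
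$\limsup_n\int Z_A\,d\mu_n<\infty$ for every finite object $A$. Then a
subsequence converges to a probability measure $\mu$, and along this subsequence
$\int Z_A\,d\mu_n\ra\int Z_A\,d\mu$ for every $A$.
\end{lemma}
\begin{proof}
We have $\log_k|\Gamma^{(k)}|\leq\sum_{|A|\leq k}Z_A(\Gamma)$. By Markov's
inequality, the images of the $\mu_n$ on $\X_k$ are tight, and a diagonal
argument gives the subsequence. The function $Z_A$ factors through $\X_{|A|}$.
By \eqref{E:square} its second moments are bounded for large $n$, so it is
uniformly integrable and its means converge.
\end{proof}

\subsection{Acyclic objects}
For an outer involution $y\in A$ and a normal subgroup $X\subset\ker\pi$, the set
$H^1(\langle y\rangle,X)$ is the set of $X$-conjugacy classes of involutions in
$yX$.

\begin{lemma}\label{L:acyclic}
All outer involutions of an acyclic object are conjugate. Quotients and subdirect
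products of acyclic objects are acyclic.
\end{lemma}
\begin{proof}
Let $y$ be as in the definition. If $N/M$ is a chief factor inside $\ker\pi$,
then any involution in $yN$ can be conjugated into $yM$. Descending a chief
series proves the first statement. The statement about quotients is clear.

A subdirect product of $A_1$ and $A_2$ is a fiber product $A_1\times_{A_0}A_2$
over a common quotient. By the first statement applied to $A_0$, we can choose
outer involutions $y_i\in A_i$ with the same image in $A_0$. Each chief factor of
the fiber product is isomorphic, with its action, to one of $A_1$ or $A_2$. So
$(y_1,y_2)$ has the required property.
\end{proof}

In particular $m(A)\leq|H_2(A)|$ for acyclic $A$, and the finite quotients of
$\Gamma^{\ac}$ are exactly the acyclic quotients of $\Gamma$.

\subsection{The reduced Schur multiplier and braid orbits}\label{S:U}
Let $A$ be a finite group, and let $c'=c_1\cup\dots\cup c_t$ be a union of
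conjugacy classes of involutions that generates $A$. The group $H_2(A,c')$ is the
quotient of $H_2(A)$ by the classes of commuting pairs $(x,y)$ with $x\in c'$.
Let $U=U(A,c')$ have generators $[g]$ for $g\in c'$ and relations
$[x][y][x]^{-1}=[xyx^{-1}]$. It maps to $A$ with central kernel. It also has a
homomorphism $\deg:U\ra\Z^t$, sending $[g]$ to the $j$th basis vector when
$g\in c_j$. The \emph{invariant} of a tuple $(g_1,\dots,g_n)$ in $c'$ is
$[g_1]\cdots[g_n]\in U$.

We use the following form of the theorem of Conway and Parker, due to Ellenberg,
Venkatesh, and Westerland.

\begin{theorem}[{\cite[Theorems 2.5 and 3.1]{W21}}]\label{T:CP}
The kernel of $U\ra A\times\Z^t$ is isomorphic to $H_2(A,c')$. There is an $M$
such that, for every $n$, the invariant gives a bijection between
\begin{enumerate}
\item $B_n$-orbits of $n$-tuples in $c'$ that generate $A$ and have at least $M$
entries in each $c_j$, and
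\item elements of $U$ of degree $(n_1,\dots,n_t)$ with $\sum n_j=n$ and all
$n_j\geq M$.
\end{enumerate}
\end{theorem}

For $g\in c_j$, the element $z_j=[g]^2$ is central, and so does not depend on
$g$. We write $z^{\underline n}=\prod_j z_j^{n_j}$, and we put $[1]=1$.

\section{Proof of Theorem~\ref{T:exist}}\label{S:exist}

The number of cycles of a random permutation of $n$ letters grows with $n$, and
so does the rank of $\Gamma(\beta)^{\ab}$. To obtain a limit we will fix the
permutation of the strands. Its cycles play the role of the ramified primes. We
therefore need to understand orbits of the pure braid group.

\subsection{Group theory computations}
We keep the notation of Section~\ref{S:U}. The \emph{coloring} of a tuple is the
sequence of conjugacy classes of its entries.

\begin{lemma}\label{L:pure}
Two generating tuples in $c'$ with the same coloring and the same invariant, and
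with more than $2M+2|c'|$ entries in each $c_j$, lie in the same $P_n$-orbit.
\end{lemma}
\begin{proof}
By Theorem~\ref{T:CP} the tuples are in the same $B_n$-orbit. So it is enough to
show that the stabilizer in $B_n$ of such a tuple $g$ induces every permutation
of the positions that preserves the coloring. This property depends only on the
$B_n$-orbit of $g$. By Theorem~\ref{T:CP}, we may thus assume that each element
of $c'$ occurs at least twice in $g$.

Let $a$ be one of the $n_j$ positions of color $c_j$. Using the $b_i^{-1}$, move
the entry at $a$ to the end of the tuple. This replaces it with some $y\in c_j$
and does not change the other entries, which still generate $A$. By
Theorem~\ref{T:CP}, we can braid the first $n-1$ entries so that the last
$n_j-1-M$ of them equal $y$. Every braid on the last $n_j-M$ strands fixes the
resulting tuple.

Hence there is a set $J_a\ni a$ of $n_j-M$ positions of color $c_j$ such that the
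stabilizer of $g$ induces all of $\Sym(J_a)$. Since $n_j-M>n_j/2$, any two of
these sets meet. So the groups $\Sym(J_a)$ generate the symmetric group on the
positions of color $c_j$.
\end{proof}

For $u\in U$, let $u^*=u^{-1}z^{\deg u}$. This is an anti-homomorphism that fixes
every $[g]$. Thus if $g$ has invariant $u$, then $\rho g$ has invariant $u^*$.
The next lemma is the analog for $q=-1$ of \cite[Proposition 4.1]{W19}.

\begin{lemma}\label{L:fixed}
Let $s\in c'\cup\{1\}$ and $\underline n\equiv\deg[s]\pmod 2$. The elements
$u\in U$ of degree $\underline n$ that map to $s$ and satisfy $u^*=u$ are exactly
$$
h\,[s]\,z^{(\underline n-\deg[s])/2},\qquad h\in H_2(A,c')[2].
$$
\end{lemma}
\begin{proof}
The elements of degree $\underline n$ above $s$ are given by this formula with
$h\in H_2(A,c')$ arbitrary. Such an element has square $h^2z^{\underline n}$, and
$u^*=u$ is equivalent to $u^2=z^{\underline n}$.
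\end{proof}

\subsection{Moments of the random groups}
The operation $\beta\rho$ permutes the $n$ strands by some $\tau\in S_n$, so that
the entry of $\beta\rho g$ at $\tau(i)$ is conjugate to $g_i$. The $\beta$ with a
given $\tau$ form a coset of the closure $\widehat P_n$ of $P_n$. Let
$\Gamma_\tau$ be $\Gamma(\beta)$ for $\beta$ Haar random in this coset. This is a
random element of $\X$, since $\Gamma(\beta)^{(k)}$ is a locally constant
function of $\beta$.

Every finite quotient of $\Gamma_\tau$ is admissible. So let $A$ be admissible,
and consider the maps $\kappa$ from the cycles of $\tau$ to the conjugacy classes
in $c$ for which the union $c_\kappa$ of the classes used generates $A$. We view
$\kappa$ as a coloring of the $n$ positions, and let $\underline n(\kappa)$
record how many positions have each color.

\begin{proposition}\label{P:moments}
Suppose that every cycle of $\tau$ is sufficiently long in terms of $A$, or that
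$A$ is good and $n$ is sufficiently large in terms of $A$. Then
$$
\E\,Z_A(\Gamma_\tau)=\sum_\kappa\#\{u\in U(A,c_\kappa)\mid u\mapsto s,\
\deg u=\underline n(\kappa),\ u^*=u\}.
$$
\end{proposition}
\begin{proof}
Let $T$ be the set of $n$-tuples in $c$ that generate $A$ and have product $s$.
It is preserved by $B_n$, and also by $\rho$ because $s^2=1$. The surjections
$\Gamma(\beta)\ra A$ are the fixed points of $\beta\rho$ on $T$.

Write $\beta=p\beta_0$, with $\beta_0\in B_n$ fixed and $p$ Haar random in
$\widehat P_n$. On tuples of involutions we have $\rho b_i\rho=b_{n-i}^{-1}$.
Hence $\beta_0\rho$ permutes the $P_n$-orbits in $T$. For $g$ in an orbit $O$,
the tuple $p\beta_0\rho g$ is uniformly distributed in $\beta_0\rho O$. So the
expected number of fixed points in $O$ is $1$ if $\beta_0\rho O=O$, and $0$
otherwise.

An orbit fixed by $\beta_0\rho$ has a coloring $\kappa$ that is constant on the
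cycles of $\tau$. Under either hypothesis, each color of $\kappa$ occurs often
enough to apply Theorem~\ref{T:CP} and Lemma~\ref{L:pure} to $c_\kappa$. Thus the
orbits with coloring $\kappa$ correspond bijectively to the elements of
$U(A,c_\kappa)$ of degree $\underline n(\kappa)$ above $s$. On these,
$\beta_0\rho$ acts by $u\mapsto u^*$.
\end{proof}

\begin{proposition}\label{P:mur}
For each $r\geq1$ there is a probability measure $\mu_r$ on $\X$ with the
following properties.
\begin{enumerate}
\item Almost surely $\Gamma^{\ab}\simeq(\Z/2\Z)^r$.
\item All moments $\int Z_A\,d\mu_r$ are finite. They equal $m(A)$ if $A$ is good
or is not admissible.
\item If $A$ is admissible with $N\geq2$ classes of outer involutions, and
$r\geq N$, then $\int Z_A\,d\mu_r\geq2^{r-N}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a sequence of permutations $\tau$ with $r$ cycles, all of whose lengths tend
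to infinity. We take the lengths to be even, except that in the $-$ case the
first is odd. The abelianized relations are $2x_i=0$ and $x_{\tau(i)}=x_i$, and
in the $+$ case these imply $\sum x_i=0$. So
$\Gamma_\tau^{\ab}\simeq(\Z/2\Z)^r$.

Let $A$ be admissible with $N$ classes of outer involutions, and go far enough
along the sequence that Proposition~\ref{P:moments} applies. Then
$\E\,Z_A(\Gamma_\tau)\leq N^r|H_2(A)|$. If $N=1$, the expectation is $m(A)$ by
Lemma~\ref{L:fixed}.

If $r\geq N\geq2$, color the first $N$ cycles with the $N$ different classes,
giving the first cycle the class of $s$ in the $-$ case. Color the other cycles
arbitrarily. By Lemma~\ref{L:fixed}, each of these $N^{r-N}$ colorings
contributes at least $1$.

Now let $\mu_r$ be a limit given by Lemma~\ref{L:compact}. It satisfies (2) and
(3). It also satisfies (1), since $\Gamma^{\ab}$ is the inverse limit of the
abelianizations of the $\Gamma^{(k)}$.
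\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
For (1), apply Proposition~\ref{P:moments} and Lemma~\ref{L:fixed} and average
over $\tau$. For (2), Proposition~\ref{P:mur} shows that $\sum_r a_r\mu_r$ is a
solution with the stated property.
\end{proof}

\begin{remark}
We have passed to a subsequence to define $\mu_r$. We do not know in general that
this is unnecessary, except for the acyclic quotient, where convergence follows
from Theorem~\ref{T:unique}.
\end{remark}

\section{Proof of Theorem~\ref{T:unique}}\label{S:unique}

Until Section~\ref{S:finish}, let $\mu$ be a probability measure on objects with
$\Gamma=\Gamma^{\ac}$ such that $\int Z_D\,d\mu=m(D)$ for every acyclic $D$. We
say that a quantity is \emph{determined} if it is the same for all such $\mu$.

For acyclic $D$, let $\nu_D$ be the measure on pairs $(\Gamma,\phi)$ given by
integrating over $\Gamma$ against $\mu$ and summing over
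$\phi\in\Sur(\Gamma,D)$. It has total mass $m(D)$. A \emph{minimal extension} of
$D$ is a surjection $E\ra D$ of acyclic objects whose kernel is a minimal normal
subgroup. Let $n_E(\Gamma,\phi)$ be the number of surjections $\Gamma\ra E$ that
lift $\phi$.

\subsection{Tail bounds}
Let $E\ra D$ be a minimal extension with abelian kernel $V$, and let $Q$ be the
order of the field $\End_D(V)$. Write $Z^1_s(\cdot,V)$ for the $\F_Q$-space of
cocycles that vanish at $s$. Define $a$ and $h=h(\Gamma,\phi)\geq0$ by
$$
|Z^1_s(D,V)|=Q^a,\qquad |Z^1_s(\Gamma,V)|=Q^{a+h}.
$$

\begin{lemma}\label{L:tail}
We have $\nu_D(h\geq j)\ll Q^{-j(j+1)/2}$, with a constant depending only on $D$
and $V$.
\end{lemma}
\begin{proof}
The object $V^j\rtimes D$, with distinguished element $(0,s)$, is acyclic. Lifts
of $\phi$ to it are $j$-tuples in $Z^1_s(\Gamma,V)$. A lift is surjective exactly
when these cocycles have linearly independent restrictions to $\ker\phi$, that
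is, when they are independent modulo $Z^1_s(D,V)$. Therefore
$$
m(V^j\rtimes D)=Q^{aj}\int\prod_{i=0}^{j-1}(Q^h-Q^i)\,d\nu_D
\ \geq\ \tfrac14\,Q^{aj+j^2}\,\nu_D(h\geq j).
$$
It remains to prove that
\begin{equation}\label{E:growth}
m(V^j\rtimes D)\ll Q^{aj+j(j-1)/2}.
\end{equation}

If $|V|$ is odd, then $H_2(V^j\rtimes D)$ and $H_2(D)$ have the same $2$-part, and
the left side is bounded. So let $V$ have characteristic $2$. The
Lyndon-Hochschild-Serre spectral sequence gives
$$
m(V^j\rtimes D)\leq|H_2(D)|\cdot|H_1(D,V)|^j\cdot|(\wedge^2V^j)_D|.
$$
The module $\wedge^2V^j$ is a direct sum of $j(j+1)/2$ quotients of
$V\otimes_{\F_2}V$, and $(V\otimes V)_D$ is dual to $\Hom_D(V,V^\vee)$. If
$V\not\simeq V^\vee$, the last factor is $1$ and \eqref{E:growth} follows. If
$V\simeq V^\vee$, then the last factor is at most $Q^{j(j+1)/2}$, and
$|H_1(D,V)|=|H^1(D,V)|$. So it suffices to show that $Q^a\geq Q\,|H^1(D,V)|$.

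Since $E$ is acyclic, $V$ is not the trivial module and
$H^1(\langle s\rangle,V)=0$. The second fact shows that
$Z^1_s(D,V)\ra H^1(D,V)$ is surjective. The first shows that $V^D=0$, so the
kernel of this map is isomorphic to $V^{\langle s\rangle}$. As
$\langle s\rangle$ is a $2$-group, this is a non-zero $\F_Q$-space.
\end{proof}

The next lemma uses polynomials of the kind that appear in \cite{HB,FK}.

\begin{lemma}\label{L:lattice}
Let $w_0,w_1,\ldots$ be real numbers with $|w_i|\ll Q^{-i(i+1)/2}$ and
$\sum_iw_iQ^{ij}=0$ for all $j\geq0$. Then all the $w_i$ are $0$.
\end{lemma}
\begin{proof}
Otherwise let $b$ be least with $w_b\neq0$, and let
$f_j(x)=\prod_{l=b+1}^{j}(1-x/Q^l)$. Then
$f_j(Q^b)\geq\prod_{l\geq1}(1-Q^{-l})>0$, and $f_j(Q^i)=0$ for $b<i\leq j$. For
$i>j$ we have $|f_j(Q^i)|\leq Q^{i(i-1)/2}$. So $\sum_iw_if_j(Q^i)=0$ gives
$|w_b|\ll\sum_{i>j}Q^{-i}$. Letting $j\ra\infty$ gives a contradiction.
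\end{proof}

\subsection{Recovering probabilities from moments}

\begin{proposition}\label{P:det}
For every acyclic $D$, all minimal extensions $E_1,\dots,E_k$ of $D$, and all
integers $t_i$, the number $\nu_D(n_{E_1}=t_1,\dots,n_{E_k}=t_k)$ is determined.
\end{proposition}
\begin{proof}
We first note how $n_E$ behaves under base change. Let $D'\ra D$ be a surjection
of acyclic objects, and let $\phi'\in\Sur(\Gamma,D')$ lift $\phi$. For a minimal
extension $E$ of $D$, the object $E'=E\times_DD'$ is a minimal extension of $D'$.
A subobject of $E'$ surjecting onto $E$ and $D'$ is either $E'$ or the graph of a
surjection $D'\ra E$. So $n_E(\Gamma,\phi)-n_{E'}(\Gamma,\phi')$ is a constant
depending only on $E$ and $D'\ra D$.

We use induction on $k$, for all $D$ at once. For $k=0$ the number is $m(D)$. Let
$k\geq1$, let $Y$ be the event given by the first $k-1$ conditions, and put
$E=E_k$. Write $E^j$ for the $j$-fold fiber power over $D$. Sorting $j$-tuples of
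lifts by their joint image gives, for $j\geq 1$,
$$
\int_Yn_E^j\,d\nu_D=\sum_{D'}\nu_{D'}(Y),
$$
where $D'$ runs over the subobjects of $E^j$ that surject onto each factor. These
are acyclic. By the first paragraph, $Y$ is given over $D'$ by $k-1$ conditions
of the same type. So by induction all moments of $n_E$ on $Y$ are determined,
including the zeroth. There are now three cases.

\emph{Case 1: the kernel $X$ of $E\ra D$ is non-abelian.} Then $n_E$ is a fixed
multiple of the number $e$ of distinct kernels of surjective lifts. Any $j$ lifts
with distinct kernels are jointly surjective onto $E^j$, because $X$ is a
non-abelian chief factor. Since $X$ is perfect, the spectral sequence gives
$$
\int e(e-1)\cdots(e-j+1)\,d\nu_D\leq m(E^j)\leq|H_2(D)|\,|H_2(X)|^j.
$$
Dividing by $j!$ and summing shows that $\int2^e\,d\nu_D<\infty$. Hence the
distribution of $n_E$ on $Y$ is determined by its moments.

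\emph{Case 2: the kernel $V$ is abelian, and $E\ra D$ has a section that is a
morphism of objects.} Then $n_E=Q^a(Q^h-1)$, so the moments of $Q^h$ on $Y$ are
determined. For two choices of $\mu$, let $w_i$ be the difference of the two
values of $\nu_D(Y,\,h=i)$. By Lemmas~\ref{L:tail} and \ref{L:lattice}, all the
$w_i$ vanish.

\emph{Case 3: the kernel $V$ is abelian, and there is no such section.} Then
every lift of $\phi$ is surjective, and $n_E$ is either $0$ or
$|Z^1_s(\Gamma,V)|$. So for $t>0$,
$$
t\cdot\nu_D(Y,\ n_E=t)=\nu_E\big(Y,\ |Z^1_s(\Gamma,V)|=t\big).
$$
The right side is determined, by Case 2 for the minimal extension $V\rtimes E$ of
$E$. The value for $t=0$ follows by subtracting from $\nu_D(Y)$.
\end{proof}

\subsection{Completion of the proof}\label{S:finish}

\begin{proof}[Proof of Theorem~\ref{T:unique} (2)]
The image of any solution under $\Gamma\mapsto\Gamma^{\ac}$ has the required
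moments, which gives existence.

For uniqueness, fix $k$. Let $\cL$ be the smallest class of objects that contains
the acyclic objects of order at most $k$ and is closed under quotients and
subdirect products. The pro-$\cL$ completion $\Gamma^{\cL}$ of a small object is
finite (see \cite[Lemma 5.6]{SW22}). Indeed, every member of $\cL$ has a normal
series of length at most $k$ whose factors are products of simple groups of order
at most $k$, and one can induct on the length, since open subgroups of small
groups are small.

Chief factors of members of $\cL$ have order at most $k$, so each $D\in\cL$ has
finitely many minimal extensions $E$ in $\cL$. A surjection $\phi:\Gamma\ra D$
induces $\Gamma^{\cL}\simeq D$ exactly when $n_E=0$ for all of them. Thus
$|\Aut D|\cdot\mu(\Gamma^{\cL}\simeq D)$ is determined, by
Proposition~\ref{P:det}. When $\Gamma=\Gamma^{\ac}$ we have
$\Gamma^{(k)}=(\Gamma^{\cL})^{(k)}$. So $\mu$ is unique.

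For the last statement, apply Lemma~\ref{L:compact} to the distributions of the
$\Gamma_n^{\ac}$, whose non-acyclic moments vanish. Every subsequence has a
convergent subsequence, and its limit must be $\mu_{\ac}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:unique} (1)]
If $A$ is acyclic, then so are its quotients $B$. Hence $Z_B$ is a function of
$\Gamma^{\ac}$, and (2) applies.

Suppose that $A$ is not acyclic. Then $A$ has a quotient $B$ with a minimal
normal subgroup $X\subset\ker\pi$ and outer involutions $y,y'$ that agree modulo
$X$ but are not $X$-conjugate. The elements $(y,y)$ and $(y,y')$ are not
conjugate in $B\times_{B/X}B$. Indeed, if $(b,xb)$ conjugated the first to the
second, then $b$ would commute with $y$, and so $y'=xyx^{-1}$.

Let $D$ be the subgroup of $B\times_{B/X}B$ generated by its outer involutions.
It contains the diagonal, so it is a subobject that surjects onto both factors.
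It is admissible but not good. By \eqref{E:square} and Proposition~\ref{P:mur},
the numbers $\int Z_B^2\,d\mu_r$ are finite and tend to infinity with $r$. So
there are $r,r'$ for which $Z_B$ has different distributions under $\mu_r$ and
$\mu_{r'}$.

Take a solution $\sum_ia_i\mu_i$ with $a_r>0$, and move the weight $a_r$ from
$\mu_r$ to $\mu_{r'}$. The result is a solution under which $Z_B$ has a different
distribution.
\end{proof}

\begin{remark}\label{R:GL}
The object $B=\GL_2(\F_3)$, with $\ker\pi=\SL_2(\F_3)$, is good and has $m(B)=1$
\cite[Section 8.2]{W19}. Its center $\{\pm1\}$ lies in its Frattini subgroup. So
the characters $\Gamma\ra\{\pm1\}$ that are trivial on $s$ act freely on
$\Sur(\Gamma,B)$ by twisting. Hence $\mu_r(Z_B>0)\leq2^{1-r}$, and there are
solutions under which $Z_B>0$ has arbitrarily small probability.
\end{remark}

\section{Lifting invariant}\label{S:lift}

Let $A$ be good, and put $H=H_2(A,c)$ and $U=U(A,c)$. There is a single element
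$z=[g]^2$. The degree modulo $2$ agrees with $\pi$, so the kernel of $U\ra A$ is
$H\times\langle z\rangle$. Therefore $\overline U=U/\langle z\rangle$ is a
central extension of $A$ by $H$ in which every $[g]$ has order $2$, and
\begin{equation}\label{E:U}
U\simeq\overline U\times_{\Z/2\Z}\Z.
\end{equation}

\subsection{Definition of the invariant}
Let $K$ be any quadratic field, and regard $\phi\in\Sur(\Gamma_K,A)$ as a map on
$G_\Q$. It sends each inertia group onto the trivial group or onto
$\langle y\rangle$ for some $y\in c$. It sends a chosen complex conjugation
$\gamma_\infty$ to $s$. As in the constructions of Venkatesh and Ellenberg
\cite{VE} and of Wood, we compare a global lift of $\phi$ with distinguished
local lifts. The difference is that we stay over $\Q$.

\begin{proposition}\label{P:lift}
There is a unique lift $\bar\phi:G_\Q\ra\overline U$ of $\phi$ such that
$\bar\phi(\gamma)=[\phi(\gamma)]$ for every $\gamma$ in an inertia group at a
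finite prime.
\end{proposition}
\begin{proof}
We first construct a lift $\psi_p$ of $\phi|_{G_{\Q_p}}$ with this property for
each prime $p$. If $\phi$ is unramified at $p$, we lift Frobenius arbitrarily.
Otherwise the image $\langle y\rangle$ of inertia is normal of order $2$ in the
image of $G_{\Q_p}$, so it is central there and that image is abelian. By local
class field theory, $\phi|_{G_{\Q_p}}$ has the form
$vp^i\mapsto y^{\epsilon(v)}x^i$ for a character $\epsilon:\Z_p^*\ra\Z/2\Z$ and
an element $x$ commuting with $y$. Any lift $\tilde x\in\overline U$ of $x$
satisfies $\tilde x[y]\tilde x^{-1}=[xyx^{-1}]=[y]$. So we may take
$\psi_p(vp^i)=[y]^{\epsilon(v)}\tilde x^i$. This includes $p=2$. At the real
place, $\gamma_\infty\mapsto[s]$ is a lift.

Thus the obstruction in $H^2(G_\Q,H)$ to lifting $\phi$ is everywhere locally
trivial. By Poitou-Tate duality \cite[I.4.10]{M}, the everywhere locally trivial
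classes in $H^2(G_\Q,\Z/k\Z)$ are dual to those in $\Q^*/\Q^{*k}$. There are no
non-trivial classes of the second kind, as one sees from signs and valuations. So
$\phi$ has a lift $\phi_1$.

Each $\chi_p=\phi_1\psi_p^{-1}$ is a character $G_{\Q_p}\ra H$, and almost all of
these are unramified. There is a Dirichlet character $\chi:G_\Q\ra H$ that agrees
with $\chi_p$ on inertia for every $p$, and we take
$\bar\phi=\phi_1\chi^{-1}$. Two lifts with the stated property differ by a
character unramified at all finite primes, which is trivial.
\end{proof}

\begin{definition}
The \emph{lifting invariant} of $\phi$ is
$\omega(\phi)=\bar\phi(\gamma_\infty)[s]^{-1}\in H$.
\end{definition}

Both $\bar\phi(\gamma_\infty)$ and $[s]$ have trivial square, and $H$ is central.
So $\omega(\phi)\in H[2]$. The definition uses no Schur cover and no tameness.

\subsection{Triviality of Wood's invariant}
We recall \cite[Definition 3.1]{W19}. Let $\tilde A$ be the central extension of
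$A$ by $H$ obtained from a Schur cover, let $L=\Q(\mu_{4|\tilde A|})$, and let
$u\in L$ be a root of unity. Choose $c_0\in c$ and a tamely ramified lift
$\tilde\phi:G_L\ra\tilde A$ of $\phi|_{G_L}$. For each finite place $v$ of $L$,
let $\gamma_v$ be an element of inertia corresponding to $u$ under local class
field theory. Then $I(\phi,u)$ is the product over $v$ of the unique conjugate of
$\tilde\phi(\gamma_v)$ lying above $1$ or $c_0$. It does not depend on the
$\gamma_v$ or on $\tilde\phi$ \cite[Lemmas 3.5 and 3.6]{W19}.

\begin{proof}[Proof of Theorem~\ref{T:inv}]
Choose a conjugacy class $\{\hat g\}_{g\in c}$ of $\tilde A$ that maps
bijectively to $c$ \cite[Lemma 3.3]{W19}. Then $[g]\mapsto\hat g$ defines a
homomorphism $U\ra\tilde A$ that kills $z^{|H|}$. By \eqref{E:U}, it gives a map
$$
j:\overline U\times_{\Z/2\Z}\Z/2|H|\Z\ra\tilde A.
$$

Write $K=\Q(\sqrt d)$, and let $\Z/2^k\Z$ be the $2$-part of $\Z/2|H|\Z$. The
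Kummer character $\psi_0:G_L\ra\Z/2^k\Z$ of $d$ lifts $\pi\phi$. Since $K$ is
tame, $\pi\phi$ is unramified at each $v\mid2$, and so has an unramified lift
$\psi_v$ to $\Z/2^k\Z$ there. As $\mu_4\subset L$, the Grunwald-Wang theorem
\cite[Chapter 10]{AT} gives a character $G_L\ra2\Z/2^k\Z$ that equals
$\psi_0-\psi_v$ at each $v\mid2$. Subtracting it from $\psi_0$, we obtain a lift
$\psi$ of $\pi\phi$ that has $2$-power order and is unramified above $2$. So
$\psi$ is tame. The lift $\bar\phi$ is tame as well, and we may take
$\tilde\phi=j(\bar\phi,\psi)$.

For each finite place $v$, there is a $y\in c$ with
$\bar\phi(\gamma_v)=[y]^{\psi(\gamma_v)}$, because $\psi$ lifts $\pi\phi$. Then
$\tilde\phi(\gamma_v)=\hat y^{\,\psi(\gamma_v)}$, which is conjugate to
$\hat c_0^{\,\psi(\gamma_v)}$. Therefore
$$
I(\phi,u)=\hat c_0^{\,\sum_v\psi(\gamma_v)}.
$$
Since $L$ has no real places, the exponent is $0$ by Artin reciprocity.

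So no surjection has a non-trivial invariant, whereas
\cite[Conjecture 5.1]{W19} predicts an average of $1$ for each element of $H[2]$.
For $A=A_5\wr S_2$ we have $|H|=2$ \cite[Section 8.2]{W19}.
\end{proof}

Over $\F_q(t)$ the place at infinity is non-archimedean and contributes to Wood's
product. Over $\Q$ that contribution is lost in passing to $L$, and $\omega$
records it.

\section{A corrected conjecture}\label{S:refine}

A surjection $\Gamma(\beta)\ra A$ is given by a tuple $(g_1,\dots,g_n)$. The
analog of $\bar\phi$ sends $x_i$ to $[g_i]$, so the analog of $\omega$ is the
element $[g_1]\cdots[g_n][s]^{-1}$ of $\overline U$. This is the element $h$ of
Lemma~\ref{L:fixed}. By the proof of Proposition~\ref{P:moments}, when $n$ is
large the expected number of surjections with each value of $h$ is exactly $1$.
This suggests that Wood's refined conjecture should hold with $\omega$ in place
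of $I$, and with no restriction on the ramification at $2$.

\begin{conjecture}
Let $A$ be good and let $h\in H_2(A,c)[2]$. As $K$ runs over all quadratic fields
of the given sign, ordered by discriminant, the average of
$\#\{\phi\in\Sur(\Gamma_K,A)\mid\omega(\phi)=h\}$ is $1$.
\end{conjecture}

\begin{thebibliography}{LWZB}

\bibitem[AT]{AT} E. Artin and J. Tate, \emph{Class field theory}, Benjamin, 1968.

\bibitem[BBH]{BBH} N. Boston, M. R. Bush, and F. Hajir, Heuristics for $p$-class
towers of imaginary quadratic fields, \emph{Math. Ann.} 368 (2017).

\bibitem[BW]{BW} N. Boston and M. M. Wood, Non-abelian Cohen-Lenstra heuristics
over function fields, \emph{Compos. Math.} 153 (2017).

\bibitem[CL]{CL} H. Cohen and H. W. Lenstra, Jr., Heuristics on class groups of
number fields, in \emph{Number theory, Noordwijkerhout 1983}, Lecture Notes in
Math. 1068, Springer, 1984.

\bibitem[DT]{DT} N. M. Dunfield and W. P. Thurston, Finite covers of random
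$3$-manifolds, \emph{Invent. Math.} 166 (2006).

\bibitem[FK]{FK} \'E. Fouvry and J. Kl\"uners, Cohen-Lenstra heuristics of
quadratic number fields, in \emph{Algorithmic number theory}, Lecture Notes in
Comput. Sci. 4076, Springer, 2006.

\bibitem[FW]{FW} E. Friedman and L. C. Washington, On the distribution of divisor
class groups of curves over a finite field, in \emph{Th\'eorie des nombres
(Qu\'ebec, 1987)}, de Gruyter, 1989.

\bibitem[HB]{HB} D. R. Heath-Brown, The size of Selmer groups for the congruent
number problem, II, \emph{Invent. Math.} 118 (1994).

\bibitem[L22]{L22} Y. Liu, Non-abelian Cohen-Lenstra heuristics in the presence
of roots of unity, arXiv:2202.09471.

\bibitem[LW]{LW} Y. Liu and K. Willyard, The imaginary case of the nonabelian
Cohen-Lenstra heuristics, arXiv:2507.21558.

\bibitem[LWZB]{LWZB} Y. Liu, M. M. Wood, and D. Zureick-Brown, A predicted
distribution for Galois groups of maximal unramified extensions,
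\emph{Invent. Math.} 237 (2024).

\bibitem[M]{M} J. S. Milne, \emph{Arithmetic duality theorems}, second edition,
2006.

\bibitem[S20]{S20} W. Sawin, Identifying measures on non-abelian groups and
modules by their moments via reduction to a local problem, arXiv:2006.04934.

\bibitem[SW22]{SW22} W. Sawin and M. M. Wood, The moment problem for random
objects in a category, arXiv:2210.06279.

\bibitem[SW26]{SW26} W. Sawin and M. M. Wood, Distributions of unramified
extensions of global fields, arXiv:2602.21032.

\bibitem[VE]{VE} A. Venkatesh and J. S. Ellenberg, Statistics of number fields
and function fields, in \emph{Proceedings of the International Congress of
Mathematicians}, 2010.

\bibitem[W19]{W19} M. M. Wood, Nonabelian Cohen-Lenstra moments (with an appendix
with P. M. Wood), \emph{Duke Math. J.} 168 (2019); arXiv:1702.04644.

\bibitem[W21]{W21} M. M. Wood, An algebraic lifting invariant of Ellenberg,
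Venkatesh, and Westerland, \emph{Res. Math. Sci.} 8 (2021).

\end{thebibliography}

\end{document}
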